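# Continuous time random walk limits at stopping times, and a Kesten theorem for state-dependent waiting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meerschaert and Straka proved that a continuous time random walk (CTRW) limit, together with its age, has the simple Markov property. They asked whether it has the moderate Markov property, and they could not compute its semimartingale characteristics. We prove that the moderate Markov property always holds. We give necessary and sufficient conditions for the strong Markov property, for quasi-left-continuity and for the semimartingale property, and we compute the characteristics. We also show that their formula for the law at a fixed time can fail under their hypotheses. We prove a corrected formula under local conditions that require neither continuous coefficients nor a potential density. The main step extends Kesten's theorem, that driftless subordinators do not creep, to state-dependent jump kernels.

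## 1. Known results and what is new

A CTRW limit $X$ is built from a space–time Markov process $(A,D)$, with $D$ strictly increasing, by running $A$ on the inverse of $D$. Its age $V_t$ is the time since the last renewal. The general theory is due to Meerschaert and Straka [MS], which remains a main reference in the 2026 survey [BT].

**Markov property.** Theorem 3.2 of [MS] gives the Markov property of $(X_{t-},V_{t-})$ at deterministic times. Remark 3.3 there asks for the moderate Markov property in the sense of [CG], that is, the Markov property at predictable times.

For homogeneous regenerative systems there is an older theory of age processes and of excursions straddling random times, due to Jacod and Maisonneuve [J, M1, M2, M4]. Our Lemma 2 and Theorem 1(b) are statements of that kind, and they use its device of summing over excursions and compensating.

**Semimartingale property.** The overshooting limit is an ordinary time change of $A$, and hence a semimartingale (see [Ko]). This covers $X$ when $A$ and $D$ have no common jumps. The characteristics in general are left open in [MS, Remark 3.3].

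**The law at a fixed time.** The transition kernels depend on the probability that $D$ *creeps* over $t$, that is, crosses $t$ without a jump.

- For subordinators, Kesten [Ke] showed that this probability vanishes at every level when there is no drift. See also [An].
- Griffin and Maller [GM] identified the creeping term of a bivariate subordinator at every level as a left derivative of the potential. See [CP] for creeping through curves, and [DT] for finite-state modulation.
- For general Markov additive processes, Çinlar [Ç] and Maisonneuve [M3] obtained the law for almost every $t$.
- Theorem 2.3 of [MS] asserts the formula for every $t$ in the time-inhomogeneous setting.

**New results.**

1. Theorem 1 answers the question of [MS]. It also gives exact criteria for $(X,V)$ to be strong Markov and to be quasi-left-continuous.
2. Theorem 2 gives an exact criterion for $X$ to be a semimartingale and computes the characteristics. The criterion can fail even when $(A,D)$ is a Lévy process.
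3. Theorem 3 identifies the creeping term at a prescribed level for state-dependent kernels. It contains Kesten's theorem, and its proof uses no translation invariance.
4. Theorem 4 is a counterexample to [MS, Theorem 2.3]. Thus Theorem 3 needs some hypothesis beyond those of [MS]. Our hypotheses are sufficient; we do not claim that they are necessary.

## 2. Setting and statements

Write $z=(x,s)\in\mathbb R^d\times\mathbb R$ for states and $j=(y,w)$ for jumps. Let $Z=(A,D)$ be a canonical càdlàg strong Markov process, with a Borel family of laws $\mathbb P^z$ and the usual augmented filtration $\mathcal F$. Assume that $D$ is strictly increasing and unbounded, and that
$$D_u=D_0+\int_0^u\gamma(Z_v)\,dv+\sum_{v\le u}\Delta D_v$$
for a Borel function $\gamma\ge0$.

Assume that the jump measure $\mu$ of $Z$ has compensator $\mu^p=K(Z_{u-},dj)\,du$. Here $K$ is a Borel kernel on $(\mathbb R^d\times[0,\infty))\setminus\{0\}$, finite away from the origin. Thus, for predictable $\Phi\ge0$,
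$$\mathbb E^z\sum_{u:\Delta Z_u\neq0}\Phi(u,\Delta Z_u)=\mathbb E^z\int_0^\infty du\int\Phi(u,j)K(Z_{u-},dj).\tag{2.1}$$
In particular, $Z$ is quasi-left-continuous. These assumptions hold in the setting of [MS]. We need no Feller, Lipschitz or transience assumption.

Let $\Pi(z,dw)$ be the $w$-marginal of $K(z,\cdot)$ on $(0,\infty)$, and put
$$\bar\Pi(z,r)=\Pi(z,[r,\infty)),\qquad \lambda(z)=\Pi(z,(0,\infty)).$$
Fix a starting point $(\chi,\tau)$. Write $\mathbb P=\mathbb P^{(\chi,\tau)}$ and $U=\int_0^\infty\mathbb P(Z_u\in\cdot)\,du$.

For $t\ge\tau$ let $E_t=\inf\{u:D_u>t\}$. This process is continuous, and $E_t=u$ exactly when $D_{u-}\le t\le D_u$. We use the convention $Z_{0-}=Z_0$. Define
$$W_t=(X_t,G_t)=\begin{cases}Z_{u-},&D_{u-}\le t<D_u,\\ Z_u,&t=D_u,\end{cases}$$
and
$$V_t=t-G_t,\qquad (Y_t,\,t+R_t)=Z_{E_t},\qquad J_t=\Delta Z_{E_t}.$$
The processes $X,Y,G,V,R$ are those of [MS]. The process $W$ is càdlàg, $W_{t-}=Z_{E_t-}$, and the jumps of $W$ are the $\Delta Z_u$, occurring at the times $D_u$.

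We use the filtration $\mathcal G_t=\bigcap_{t'>t}\mathcal F_{E_{t'}-}$, the right-continuous version of the one in [MS]. The process $W$ is adapted to it. The notation $H*\mu$ is that of [JS].

### Markov properties

Let $z=(x,s)$ and $s\le t\le s+w$. Consider the path that rests at $z$ until time $s+w$ and then evolves as $W$ does under $\mathbb P^{z+j}$. Let $\mathbf P_{t,z,j}$ be the law of this path viewed from time $t$ onwards. Put
$$\mathbf P^*_{t,z}=\int\mathbf P_{t,z,j}\,K(z,dj\mid w>t-s).$$
For $s<t$ put
$$\mathbf P^-_{t,z}=\int\mathbf P_{t,z,j}\,K(z,dj\mid w\ge t-s),\qquad \mathbf P^+_{t,z}=\mathbf P^*_{t,z}.$$
For $s=t$ put $\mathbf P^\pm_{t,z}=\mathbf P_{t,z,0}$. Conditioning means normalised restriction. If the conditioning set has mass $0$ or $\infty$, choose any fixed law; Lemma 2 shows that the choice is irrelevant. The one-time laws of the left limits under $\mathbf P^-$ are the kernels $P_{s,t}$ of [MS, (3.3)].

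**Theorem 1.** Write $\vec W_T=(W_{T+r})_{r\ge0}$. Conditional laws are understood on $\{T<\infty\}$.

**(a)** For every $\mathcal G$-predictable time $T>\tau$, the law of $\vec W_T$ given $\mathcal G_{T-}$ is $\mathbf P^-_{T,W_{T-}}$. Thus $(X_{t-},V_{t-})$ is always moderate Markov.

**(b)** For every $\mathcal G$-stopping time $T$, the law of $\vec W_T$ given $\mathcal G_T$ is $\mathbf P^*_{T,W_T}$ on $\{R_T>0\}$ and $\mathbf P_{T,W_T,0}$ on $\{R_T=0\}$. Both events belong to $\mathcal G_T$.

**(c)** $(X,V)$ is strong Markov for $\mathcal G$ if and only if $U(\{0<\lambda<\infty\})=0$. In that case its kernel is $\mathbf P^+$. Otherwise no kernel works.

**(d)** $(X,V)$ is quasi-left-continuous for $\mathcal G$ if and only if $\Pi(z,\cdot)$ has no atoms for $U$-almost every $z$.

Thus $(X,V)$ has both properties of a Hunt process exactly when, $U$-almost everywhere, $\Pi(z,\cdot)$ is diffuse and has total mass $0$ or $\infty$.

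### Semimartingale characteristics

Let $\mu^W$ be the jump measure of $W$. Define a random measure $\nu$ by
$$\int H\,d\nu=\int_0^\infty du\int_{w=0}H(D_{u-},j)K(Z_{u-},dj)+\sum_u\int_{0<w\le\Delta D_u}H(D_{u-}+w,j)\frac{K(Z_{u-},dj)}{\bar\Pi(Z_{u-},w)}.\tag{2.2}$$

For part (b) of the next theorem only, assume as in [MS] that
$$A_u=\chi+\int_0^ub(Z_v)\,dv+M_u+h*(\mu-\mu^p)_u+(y-h)*\mu_u.\tag{2.3}$$
Here $h(j)=y\mathbf 1\{\|j\|_\infty\le1\}$, and $M$ is a continuous local martingale with $M_0=0$ and bracket $\int_0^u a(Z_v)\,dv$.

Let $\bar h(z,w)$ be the mean truncated jump given the waiting time. That is, $\bar h$ is a bounded Borel function with $\bar h(z,0)=0$ and
$$\int_{w\in I}h(j)K(z,dj)=\int_I\bar h(z,w)\Pi(z,dw)$$
for all Borel sets $I\subset(0,\infty)$ of finite $\Pi(z,\cdot)$-mass. In stochastic integrals, the argument $z$ is the pre-jump state.

**Theorem 2.**

**(a)** The $\mathcal G$-compensator of $\mu^W$ is $\nu$.

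**(b)** Under (2.3), $X$ is a $\mathcal G$-semimartingale if and only if
$$\int_0^u dv\int|\bar h(Z_v,w)|\,\Pi(Z_v,dw)<\infty\quad\text{a.s. for every }u.\tag{2.4}$$
In that case the canonical representation of $(X,G)$ is
$$X_t=\chi+B_t+M_{E_t}+h*(\mu^W-\nu)_t+(y-h)*\mu^W_t,$$
$$G_t=\tau+\int_0^{E_t}\gamma(Z_v)\,dv+w*\mu^W_t.$$
The continuous martingale part $M_{E_t}$ has bracket $\int_0^{E_t}a(Z_v)\,dv$, and
$$B_t=\int_0^{E_t}\Big(b(Z_v)-\int\bar h(Z_v,w)\Pi(Z_v,dw)\Big)dv+\bar h*\nu_t .$$

For uncoupled or spatially symmetric kernels, $\bar h=0$. For an example where (2.4) fails, let $D$ be a $\beta$-stable subordinator and let $A$ be the compensated sum of the $(\Delta D_u)^\alpha$, where $\beta/2<\alpha<\beta$. Then $\int_0^1w^{\alpha-1-\beta}\,dw=\infty$, so the characteristics sought in [MS] do not exist.

### The law at a fixed time

For $t>\tau$ let $c_t(dx)=\mathbb P(X_{t-}\in dx,\ V_{t-}=0)$. By (2.1) and Lemma 2(i) below, or by [MS, Proposition 2.1],
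$$\begin{aligned}\mathbb Ef(X_{t-},Y_t,V_{t-},R_t)={}&\int f(x,x,0,0)\,c_t(dx)\\&+\int_{s<t}U(dz)\int_{w\ge t-s}f(x,x+y,t-s,s+w-t)\,K(z,dj).\end{aligned}\tag{2.5}$$
It remains to identify $c_t$.

Call the level $t$ **regular** if every point of $\mathbb R^d$ has an open neighbourhood $O'$ and an $r_0>0$ such that one of the following conditions holds throughout $O=O'\times(t-r_0,t)$. The choice of condition, and the constants and functions in it, may depend on $O$.

**(R1) Comparable tails, no drift.** We have $\gamma=0$ and
$$\theta(z)p(r)\le\bar\Pi(z,r)\le C\theta(z)p(r),\qquad 0<r\le r_0.$$
Here $\theta\ge0$ is Borel, and $p$ is positive, nonincreasing and integrable on $(0,r_0]$, with $p(0+)=\infty$.

**(R2) Order below one, arbitrary drift.** For $z=(x,t-r)\in O$,
$$\int_0^r\bar\Pi(z,w)\,dw\le Cr\,\big(1+\bar\Pi(z,r)\big).$$

**(R3) Dominant drift.** We have $\bar\Pi(z,r)\le\gamma(z)p(r)$ for $0<r\le r_0$, with $p$ integrable.

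Whenever $D$ is a subordinator, with state-independent $\gamma$ and $\Pi$, either (R1) or (R3) holds. Condition (R1) needs no scaling or doubling property of $p$. Condition (R2) covers variable-order tails $\bar\Pi(z,r)\asymp\theta(z)r^{-\beta(z)}$ with $\sup_O\beta<1$, for merely measurable $\theta$, $\beta$ and $\gamma$.

**Theorem 3.** If $t>\tau$ is regular, then for every bounded continuous $f$,
$$\int f\,dc_t=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_{t-\varepsilon<s<t}f(x)\gamma(x,s)\,U(dx,ds).$$
In particular, $c_t=0$ if $\gamma\equiv0$. If $U$ has a density $u$ near the level $t$ and $\gamma u$ is continuous there, then $c_t(dx)=\gamma(x,t)u(x,t)\,dx$.

**Theorem 4.** There is a Markov additive process on $\mathbb R\times\mathbb R$ that satisfies all the standing assumptions of [MS], including the Lipschitz and growth conditions, has $\gamma\equiv0$, and satisfies
$$\mathbb P^{(0,0)}(V_{t-}=0)=1\qquad\text{for }t=\pi,2\pi,\dots$$
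At these times the formula of [MS, Theorem 2.3] has total mass $0$ instead of $1$.

We shall use the following standard fact.

**(F)** Let $\mu'$ be the jump measure of an adapted càdlàg process, with compensator $\nu'$. If $H\ge0$ is bounded and predictable, then $\{H*\mu'_\infty<\infty\}=\{H*\nu'_\infty<\infty\}$ almost surely.

Indeed, both processes have bounded jumps. Stop either one when it exceeds $n$ and take expectations.

## 3. Proof of Theorem 1 and Theorem 2(a)

Let $\mathcal P$ be the predictable $\sigma$-field of $\mathcal F$.

**Lemma 1.** A process $(H_t)_{t>\tau}$ is $\mathcal G$-predictable if and only if $H_t=\Phi(E_t,t)$ for some $\mathcal P\otimes\mathcal B(\mathbb R)$-measurable $\Phi$. The same holds with an additional Borel parameter.

*Proof.* The predictable $\sigma$-field of $\mathcal G$ on $(\tau,\infty)$ is generated by the sets $F\times(s,\infty)$ with $s>\tau$ and $F\in\mathcal F_{E_s-}$. For such $F$ there is an $\mathcal F$-predictable $\xi$ with $\mathbf 1_F=\xi_{E_s}$ [DM, IV.67]. Take $\Phi(u,t)=\xi_{u\wedge E_s}\mathbf 1\{t>s\}$.

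Conversely, if $\xi$ is left-continuous and $\mathcal F$-adapted, then $\xi_{E_t}$ is left-continuous and $\mathcal G$-adapted. Both directions now follow by a monotone class argument. ∎

If $S$ is an $\mathcal F$-stopping time, then $D_S$ is a $\mathcal G$-stopping time, because $\{D_S<t\}=\{S<E_t\}\in\mathcal F_{E_t-}$.

If $T$ is a $\mathcal G$-stopping time, continuity of $E$ gives
$$\{T<t,\ E_T<u\}=\bigcup_{q\in\mathbb Q,\ q<t}\{T<q,\ E_q<u\}\in\mathcal F_u.$$
So $E_T$ is an $\mathcal F$-stopping time. For $F\in\mathcal G_T$, apply this to the time $T_F$ that equals $T$ on $F$ and $\infty$ elsewhere. It follows that $\mathcal G_T\subset\mathcal F_{E_T}$ on $\{T<\infty\}$. The strong Markov property of $Z$ at $E_T$ shows that
$$\text{the law of }\vec W_T\text{ given }\mathcal F_{E_T}\text{ is }\mathbf P_{T,W_{T-},J_T}.\tag{3.1}$$
Also, $R_T>0$ exactly when $G_{T+1/n}=G_T$ for all large $n$. Hence $\{R_T>0\}\in\mathcal G_T$.

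**Lemma 2.** The following hold on $\{T<\infty\}$.

(i) Let $T>\tau$ be $\mathcal G$-predictable. Then $J_T=0$ a.s. on $\{V_{T-}=0\}$. On $\{V_{T-}>0\}$, the law of $J_T$ given $\mathcal G_{T-}$ is $K(W_{T-},\cdot\mid w\ge V_{T-})$.

(ii) Let $T$ be a $\mathcal G$-stopping time. On $\{R_T>0\}$, the law of $J_T$ given $\mathcal G_T$ is $K(W_T,\cdot\mid w>V_T)$. Moreover, $\mathbb P(W_T\in\cdot\,,R_T>0)\ll U$.

In both cases the conditioning set almost surely has mass in $(0,\infty)$.

*Proof.* (ii) By Lemma 1, write $\mathbf 1\{T<t\}=\Phi(E_t,t)$. Define the $\mathcal F$-predictable process
$$\sigma_u=\inf\{q\in\mathbb Q:\ q>D_{u-},\ \Phi(u,q)=1\}.$$
It is the time at which $T$ would stop if a long enough wait began at $D_{u-}$. Since $E_q=u$ for $q\in(D_{u-},D_u]$,
$$\sigma_u\wedge D_u=(T\vee D_{u-})\wedge D_u.\tag{3.2}$$
Moreover, $u\le E_T$ exactly when $D_{u-}\le T$. Therefore
$$\{E_T=u,\ R_T>0\}=\{D_{u-}\le T<D_u\}=\{u\le E_T,\ \Delta D_u>\sigma_u-D_{u-}\}.$$
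On this event $T=\sigma_u$ and $W_T=Z_{u-}$. Sum over $u$ and apply (2.1). For Borel $g\ge0$ we obtain
$$\mathbb E[g(T,W_T,J_T);R_T>0]=\mathbb E\int_0^{E_T}du\int_{w>\sigma_u-D_{u-}}g(\sigma_u,Z_{u-},j)\,K(Z_{u-},dj).\tag{3.3}$$
This gives the absolute continuity.

Taking $g=1$ shows that the domain of the inner integral has finite mass almost everywhere. Now let $g(t,z,j)$ be the indicator that $K(z,\{w>t-s\})\in\{0,\infty\}$. The right side of (3.3) vanishes, which proves the assertion about masses.

The right side of (3.3) is unchanged if $g(t,z,j)$ is replaced by its average under $K(z,dj\mid w>t-s)$. Hence so is the left side. Applying this to $T_F$ for every $F\in\mathcal G_T$ proves (ii).

(i) Let $T_n$ announce $T$. On $\{V_{T-}=0\}$ we have $T=D_{E_T-}$, so $E_{T_n}<E_T$ and $E_{T_n}\uparrow E_T$. Quasi-left-continuity of $Z$ gives $J_T=0$ on this event.

Let $\sigma^n$ be the process constructed above for $T_n$. Put $\sigma_u=\sup_n\sigma_u^n$ if this supremum is not attained, and $\sigma_u=\infty$ otherwise. This process is predictable. We claim that
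$$D_{u-}<T\le D_u\iff\sigma_u\le D_u,$$
and that $\sigma_u=T$ in this case.

If the left side holds, (3.2) gives $\sigma^n_u=T_n\vee D_{u-}<T$, and these values increase to $T$. If the right side holds, then $\sigma_u^n<D_u$ for all $n$, so again $\sigma_u^n=T_n\vee D_{u-}$. Their supremum $T\vee D_{u-}$ is not attained, which forces $T>D_{u-}$. This proves the claim.

Now (2.1) gives
$$\mathbb E[g(T,W_{T-},J_T);V_{T-}>0]=\mathbb E\int_0^\infty du\int_{w\ge\sigma_u-D_{u-}}g(\sigma_u,Z_{u-},j)\,K(Z_{u-},dj).$$
Conclude as in (ii), using that $T_F$ is predictable for $F\in\mathcal G_{T-}$. ∎

**Proof of Theorem 1(a) and (b).** Combine (3.1) with Lemma 2. For (b), note that $W_T=W_{T-}$ on $\{R_T>0\}$, while $\mathbf P_{T,W_{T-},J_T}=\mathbf P_{T,W_T,0}$ on $\{R_T=0\}$. ∎

**Proof of Theorem 1(c).** The law in (b) equals $\mathbf P^+_{T,W_T}$ outside the event $\{R_T>0,V_T=0\}$. By Lemma 2(ii), on this event $0<\lambda(W_T)<\infty$ a.s., and the law of $W_T$ is absolutely continuous with respect to $U$. So the event is null if $U(\{0<\lambda<\infty\})=0$.

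Conversely, suppose that $U(\{0<\lambda\le n\})>0$ for some $n$. Suppose also that some kernel $\mathbf Q_{T,W_T}$ gives the law of $\vec W_T$ given $\mathcal G_T$ for all stopping times $T$. For $z=(x,s)$, let $\varphi(z)$ be the $\mathbf Q_{s,z}$-probability that the path is constant on some initial interval.

At $T=D_u$ we have $W_T=Z_u$ and $R_T=0$, so $\varphi(Z_u)=0$ a.s. Hence $\varphi=0$ $U$-almost everywhere.

By (2.1), the jump times $u$ of $D$ with $\lambda(Z_{u-})\le n$ form a locally finite set, which is nonempty with positive probability. Let $S$ be the first such time and put $T=D_{S-}$. This is a $\mathcal G$-stopping time, since
$$\{T<t\}=\bigcup_{q\in\mathbb Q,\ \tau<q<t}\{V_{q-}>0,\ \lambda(W_{q-})\le n\}.$$
On $\{T<\infty\}$ we have $V_T=0$ and $R_T>0$, so $\varphi(W_T)=1$ a.s. This contradicts the absolute continuity in Lemma 2(ii). ∎

**Proof of Theorem 2(a).** Let $H(t,j)=\Phi(E_t,t,j)\ge0$ be $\mathcal G$-predictable. By (2.1),
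$$\mathbb E\,H*\mu^W_\infty=\mathbb E\int_0^\infty du\int\Phi(u,D_{u-}+w,j)\,K(Z_{u-},dj).\tag{3.4}$$
The expectation of the first term of (2.2) is the part of (3.4) with $w=0$.

Apply (2.1) to the sum in (2.2), and use Tonelli's theorem. The indicator $\mathbf 1\{w\le\Delta D_u\}$ is replaced by $\bar\Pi(Z_{u-},w)$. This cancels the denominator, because $\bar\Pi(z,w)>0$ for $\Pi(z,\cdot)$-almost every $w$. We obtain the part of (3.4) with $w>0$.

It remains to check that $H*\nu$ is predictable. The first term of (2.2) up to time $t$, together with the summands with $u<E_t$, is a left-continuous $\mathcal F$-adapted process evaluated at $E_t$. The remaining summand is
$$\int_{0<w\le t-D_{u-}}\Phi(u,D_{u-}+w,j)\frac{K(Z_{u-},dj)}{\bar\Pi(Z_{u-},w)}\quad\text{evaluated at }u=E_t.$$
Both are $\mathcal G$-predictable by Lemma 1. ∎

**Proof of Theorem 1(d).** An adapted càdlàg process is quasi-left-continuous exactly when the compensator of its jump measure a.s. has no atoms in time [JS, II.1.19]. By (2.2), $\nu$ has such an atom exactly when, for some $u$, the measure $\Pi(Z_{u-},\cdot)$ has an atom in $(0,\Delta D_u]$. An atom of $\Pi(z,\cdot)$ at $r$ implies $\bar\Pi(z,r)>0$. So, by (2.1), the expected number of such $u$ is zero exactly when $\Pi(z,\cdot)$ is diffuse for $U$-almost every $z$. ∎

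## 4. Proof of Theorem 2(b)

**Sufficiency.** For a càdlàg $\mathcal F$-adapted process $N$, put
$$\widehat N_t=N_{E_t}-\Delta N_{E_t}\mathbf 1\{R_t>0\}.$$
This is the right-continuous version of $N_{E_t-}$, so it is càdlàg and $\mathcal G$-adapted. Note that $\widehat A=X$.

Assume (2.4). By (F), $\bar h*\mu$ converges absolutely. Put $g=h-\bar h$ and $N=g*(\mu-\mu^p)$. This is a local martingale with bounded jumps, and (2.3) becomes
$$A-(y-h)*\mu=\chi+\int_0^\cdot\Big(b-\int\bar h\,d\Pi\Big)(Z_v)\,dv+M+N+\bar h*\mu.\tag{4.1}$$

Let $S$ be a bounded $\mathcal F$-stopping time up to which $N$, $M$ and the bracket of $M$ are bounded. Let $T\le D_S$ be a $\mathcal G$-stopping time. Then $E_T\le S$, so $\mathbb EN_{E_T}=0$.

By the definition of $\bar h$, the function $g(z,\cdot)$ has integral zero over each set $\{w>v\}$ of finite mass. Lemma 2(ii) therefore gives
$$\mathbb E[\Delta N_{E_T};R_T>0]=\mathbb E[g(W_T,J_T);R_T>0]=0.$$
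Thus $\mathbb E\widehat N_T=0$ for all such $T$, so $\widehat N$ stopped at $D_S$ is a martingale. Letting $S\uparrow\infty$ shows that $\widehat N$ is a $\mathcal G$-local martingale.

The same optional stopping argument applies to $M$ and to $MM^\top-\int a(Z_v)\,dv$. Hence $M_E$ is a continuous local martingale with the stated bracket.

To see that $\widehat N$ is purely discontinuous, define $N^k$ by restricting $g$ to
$$\{w>1/k\}\cup\{w=0,\ |y|>1/k\}.$$
The restricted function still has integral zero over each set $\{w>v\}$ of finite mass. So $\widehat{N^k}$ is a local martingale, and it has finite variation. By Doob's inequality and dominated convergence for the quadratic variation,
$$\sup_{t\le D_S}|\widehat N_t-\widehat{N^k}_t|\le\sup_{u\le S}|N_u-N^k_u|\longrightarrow0\quad\text{in }L^2.$$
Hence $\widehat N$ is purely discontinuous.

Applying the hat operation to (4.1) gives
$$X-(y-h)*\mu^W=\chi+B+M_E+\big(\widehat N+\bar h*\mu^W-\bar h*\nu\big).$$
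Here $B$ is predictable, and it has finite variation by (2.4) and (F). The last term is a purely discontinuous local martingale. Its jump at $t$ is
$$h(\Delta W_t)-\int\bar h\,\nu(\{t\},dj)=h(\Delta W_t)-\int h\,\nu(\{t\},dj),$$
by (2.2). It therefore equals $h*(\mu^W-\nu)$. The formula for $G=\widehat D$ is immediate.

**Necessity.** Suppose that $X$ is a semimartingale. Then $X'=X-(y-h)*\mu^W$ has bounded jumps, so it is special. Let $B$ be its predictable finite-variation part.

The predictable set $\Gamma_\varepsilon=\{V_{t-}>\varepsilon\}$ is a locally finite union of stochastic intervals $(D_{u-}+\varepsilon,D_u]$. On each of them, $X'$ moves only by its jump at $D_u$. Hence $\mathbf 1_{\Gamma_\varepsilon}\cdot X'=(\mathbf 1_{\Gamma_\varepsilon}h)*\mu^W$. By uniqueness of the canonical decomposition,
$$\mathbf 1_{\Gamma_\varepsilon}\cdot B=(\mathbf 1_{\Gamma_\varepsilon}h)*\nu .$$
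On each of these intervals, in the variable $w=t-D_{u-}$, the right side is given by the vector measure
$$\bar h(Z_{u-},w)\,\frac{\Pi(Z_{u-},dw)}{\bar\Pi(Z_{u-},w)}.$$
Its total variation is therefore $(\mathbf 1_{\Gamma_\varepsilon}|\bar h|)*\nu$. Letting $\varepsilon\downarrow0$ gives $|\bar h|*\nu_t\le\operatorname{Var}(B)_t<\infty$.

By (F), $|\bar h|*\mu^W_t<\infty$ for all $t$. Equivalently, $|\bar h|*\mu_u<\infty$ for all $u$. A second application of (F) gives (2.4). ∎

## 5. Proof of Theorem 3

### 5.1 Reduction to a local statement

The map $E$ sends Lebesgue measure on $(\tau,\infty)$ to $dD_u$. It sends the part carried by $\{s:V_{s-}>0\}=\bigcup_u(D_{u-},D_u]$ to the jump part of $dD_u$. So, as in [M3, MS], for Borel $F\ge0$,
$$\int F\gamma\,dU=\mathbb E\int_\tau^\infty F(X_{s-},s)\mathbf 1\{V_{s-}=0\}\,ds.\tag{5.1}$$
Put
$$I_\varepsilon=\varepsilon^{-1}\operatorname{Leb}\{s\in(t-\varepsilon,t):V_{s-}>0\}.$$
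By (5.1) and left-continuity, the expression under the limit in Theorem 3 equals $\mathbb E[f(X_{t-})(1-I_\varepsilon)]+o(1)$. If $V_{t-}>0$, then $I_\varepsilon=1$ for small $\varepsilon$. It therefore suffices to show that $I_\varepsilon\to0$ in probability on $\{V_{t-}=0\}$.

Fix a set $O$ as in the definition of regularity, and start $Z$ at $z\in O$. Put
$$\rho_u=t-D_u,\qquad \zeta=\inf\{u:Z_u\notin O\text{ or }Z_{u-}\notin O\},\qquad \mathcal S=\{\rho_{\zeta-}=0\}.$$
Thus $\mathcal S$ is the event that $Z$ leaves $O$ by creeping up to the level $t$. Let $q(z)=\mathbb P^z(\mathcal S^c)$.

Countably many of the sets $O'$ cover $\mathbb R^d$. On $\{V_{t-}=0\}$, the path shifted by some rational $u<E_t$ starts in one of the corresponding sets $O$ and belongs to its event $\mathcal S$. By the Markov property, it suffices to prove that
$$I_\varepsilon\mathbf 1_{\mathcal S}\to0\quad\text{in }\mathbb P^z\text{-probability, for every }z\in O.\tag{5.2}$$

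Up to time $\zeta$ there is at most one jump with $\Delta D_u\ge\rho_{u-}>0$, and there is none on $\mathcal S$. So (2.1) gives
$$\mathbb E^z\int_0^\zeta\bar\Pi(Z_u,\rho_u)\,du\le q(z)\le1.\tag{5.3}$$

### 5.2 Case (R1)

We prove that $\mathbb P^z(\mathcal S)=0$ for all $z\in O$. In this subsection $a$ and $b$ denote positive numbers.

We may assume that $C\ge1$. We may also assume that $p$ is left-continuous, because $\bar\Pi(z,\cdot)$ is. Put
$$m(r)=\int_0^rp(w)\,dw,\qquad\psi(r)=\frac r{m(r)},\qquad\Lambda_u=\int_0^{u\wedge\zeta}\theta(Z_v)\,dv.$$
The function $\psi$ is continuous and nondecreasing, and
$$\psi(0+)=0,\qquad p\psi\le1,\qquad \frac{\psi(r)}{\psi(r')}\le \frac r{r'}\quad(r'\le r).$$

By (5.3), $\int_0^\zeta p(\rho_u)\,d\Lambda_u$ is finite. Steps 1 and 2 show that on $\mathcal S$ it remains finite when $p(\rho_u)$ is replaced by $p(\rho_u/2)$. Step 3 shows that this is incompatible with creeping.

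**Basic estimates.** Let $z=(x,t-r)\in O$ and $0<b\le r$. Put $\zeta_b=\zeta\wedge\inf\{u:\rho_u\le r-b\}$, so that $\zeta_r=\zeta$.

The sum $\sum_{u\le\zeta_b}(\Delta D_u\wedge b)$ is at most $2b$. It is at least $b$ on $\mathcal S$, since $D$ has no drift before $\zeta$. By (2.1), its expectation lies between $m(b)\mathbb E^z\Lambda_{\zeta_b}$ and $Cm(b)\mathbb E^z\Lambda_{\zeta_b}$. Hence
$$C^{-1}(1-q(z))\psi(b)\le\mathbb E^z\Lambda_{\zeta_b}\le2\psi(b).\tag{5.4}$$
Consequently, for $0<a\le r_0$,
$$\mathbb P^z(\Delta D_u\ge a\text{ for some }u\le\zeta_b)\le2Cp(a)\psi(b).\tag{5.5}$$
For jumps strictly larger than $a$, the same bound holds with $p(a+)$.

By (5.3) and (5.4), $q(z)\ge C^{-1}(1-q(z))p(r)\psi(r)$. Since $p\psi\le1\le C$, it follows that
$$q(z)\ge\frac{p(r)\psi(r)}{2C}.\tag{5.6}$$

**Step 1.** *Put $\kappa=1/(8C)$. There is an $\eta\in(0,1/4]$, depending only on $C$, such that for $z=(x,t-r)\in O$,*
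$$\psi(r)p(r/8)\ge\kappa\quad\Longrightarrow\quad q(z)\ge\eta.$$

Assume the inequality on the left, and let
$$a=\max\{v\le r:\psi(r)p(v)\ge\kappa\}\in[r/8,r].$$
Put $\delta=1/(256C)$, and choose $b<r$ with $\psi(b)=\delta\psi(r)$. Then $b\le\delta r\le a/4$. We first bound $q(z')$ from below for states $z'=(x',t-r')\in O$ with $r'\in[b,a+b]$.

If $b\le r'\le a$, then (5.6) gives
$$q(z')\ge\frac{p(a)\psi(b)}{2C}\ge\eta_0:=\frac{\delta\kappa}{2C}.$$

Suppose that $a<r'\le a+b$. By (5.5), the $\mathbb P^{z'}$-probability of a jump of size at least $a/4$ up to time $\zeta_b$ is at most
$$2Cp(a/4)\psi(b)\le2C\delta\,\frac{\psi(r)}{\psi(a/4)}\le64C\delta=\frac14.$$
On $\mathcal S$, if there is no such jump, then $\zeta_b<\zeta$ and
$$\rho_{\zeta_b}\in[r'-b-a/4,\ r'-b]\subset[b,a].$$
The strong Markov property at $\zeta_b$ gives $q(z')\ge(3/4-q(z'))\eta_0$. Hence $q(z')\ge\eta_0/4$.

We now return to $z$. If $r\le a+b$, these bounds apply to $z$ itself. Otherwise $a<r$, so $\psi(r)p(a+)\le\kappa$. By (5.5), the $\mathbb P^z$-probability of a jump larger than $a$ up to time $\zeta$ is at most $2C\kappa=1/4$. On $\mathcal S$, if there is no such jump, $\rho$ must visit $[b,a+b]$ before $\zeta$. The strong Markov property gives $q(z)\ge(3/4-q(z))\eta_0/4$. So $\eta=\eta_0/16$ works.

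**Step 2.** *Almost surely on $\mathcal S$,*
$$\int_0^\zeta p(\rho_u/2)\,d\Lambda_u<\infty.\tag{5.7}$$

Define the halving times
$$S_0=0,\qquad S_{k+1}=\zeta\wedge\inf\{u>S_k:\rho_u\le\rho_{S_k}/2\}.$$

First suppose that the starting point $z=(x,t-r)$ satisfies $q(z)<\eta$. By Step 1 and (5.5), with probability at least $1/2$ the event $\mathcal S$ occurs with no jump of size at least $r/8$ up to $\zeta$. Put $S'=\zeta_{3r/4}$ and $S''=\zeta_{15r/16}$. On that event $\rho_{S'}\ge r/8$ and $\rho_{S''}\le r/16$. Therefore
$$\frac r{32}\le\mathbb E^z\sum_{S'<u\le S''}(\Delta D_u\wedge r)\le Cm(r)\,\mathbb E^z(\Lambda_{S''}-\Lambda_{S'}).$$
We have $S''\le S_4$, and $\rho\le r/4$ on $[S',S'')$. Hence
$$\mathbb E^z\int_0^{S_4}p(\rho_u)\,d\Lambda_u\ge\frac{p(r/4)\psi(r)}{32C}.$$
On the other hand, $\rho>r/2$ on $[0,S_1)$. So (5.4) gives
$$\mathbb E^z\int_0^{S_1}p(\rho_u/2)\,d\Lambda_u\le2p(r/4)\psi(r)\le64C\,\mathbb E^z\int_0^{S_4}p(\rho_u)\,d\Lambda_u.\tag{5.8}$$

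Now let $z\in O$ be arbitrary, and put $F_k=\{S_k<\zeta,\ q(Z_{S_k})<\eta\}$. Apply (5.8) at each $S_k$, sum over $k$, and use (5.3):
$$\mathbb E^z\sum_k\mathbf 1_{F_k}\int_{S_k}^{S_{k+1}}p(\rho_u/2)\,d\Lambda_u\le256C\,\mathbb E^z\int_0^\zeta p(\rho_u)\,d\Lambda_u\le256C.$$

We have $\mathcal S=\bigcap_k\{S_k<\zeta\}$. By Lévy's zero–one law,
$$\mathbf 1\{S_k<\zeta\}\big(1-q(Z_{S_k})\big)=\mathbb P^z(\mathcal S\mid\mathcal F_{S_k})\longrightarrow\mathbf 1_{\mathcal S}\quad\text{a.s.}$$
So, on $\mathcal S$, the event $F_k$ occurs for all but finitely many $k$. Each of the finitely many remaining integrals is finite, since $\Lambda_\zeta<\infty$ by (5.4). This proves (5.7).

**Step 3.** For $u\le\zeta$ with $\rho_{u-}>0$, put
$$\xi_u=1-\frac{m(\rho_u\vee0)}{m(\rho_{u-})}\in[0,1].$$
At a state $z=(x,t-r)\in O$, the compensator of $\sum_u\xi_u$ has rate
$$\frac1{m(r)}\int_0^rp(r-w)\bar\Pi(z,w)\,dw\le\frac{2C\theta(z)}{m(r)}\int_0^{r/2}p(r-w)p(w)\,dw\le2C\theta(z)p(r/2).$$
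By (5.7) and (F), $\sum_u\xi_u<\infty$ a.s. on $\mathcal S$. Since $\xi_u<1$ for every $u<\zeta$, it follows that
$$\sum_{u<\zeta}\log\frac{m(\rho_{u-})}{m(\rho_u)}<\infty\quad\text{a.s. on }\mathcal S.$$
But $D$ has no drift before $\zeta$. So on $\mathcal S$ the jump intervals $(\rho_u,\rho_{u-})$ cover $(0,\rho_0)$ up to a Lebesgue null set. The last sum is therefore
$$\int_0^{\rho_0}\frac{p(r)}{m(r)}\,dr=\log m(\rho_0)-\log m(0+)=\infty.$$
Hence $\mathbb P^z(\mathcal S)=0$, which proves (5.2).

### 5.3 Case (R2)

Consider the sum of $1\wedge(\Delta D_u/\rho_{u-})$ over $u\le\zeta$ with $\rho_{u-}>0$. Its compensator is
$$\int_0^\zeta\frac1{\rho_u}\int_0^{\rho_u}\bar\Pi(Z_u,w)\,dw\,du\le C\zeta+C\int_0^\zeta\bar\Pi(Z_u,\rho_u)\,du.$$
This is finite a.s., by (5.3) and because $\zeta\le E_t$. By (F), $\sum_{u<\zeta}\Delta D_u/\rho_{u-}<\infty$ a.s.

The intersection of $(\rho_u,\rho_{u-})$ with $(0,\varepsilon)$ has length at most $\varepsilon\,\Delta D_u/\rho_{u-}$. Hence, on $\mathcal S$,
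$$I_\varepsilon\le\sum_{u<\zeta:\ \rho_u<\varepsilon}\frac{\Delta D_u}{\rho_{u-}}\longrightarrow0\quad\text{a.s.}$$
This proves (5.2).

### 5.4 Case (R3)

By (5.1), the time marginal of $\gamma U$ is dominated by Lebesgue measure, for every starting point. For $D_0<s<t$ and $0<\delta<r_0$, (2.1) therefore gives
$$\mathbb P^z(\mathcal S,\ 0<V_{s-}\le\delta)\le\mathbb E^z\int_0^\zeta\mathbf 1\{0<s-D_u\le\delta\}\,\gamma(Z_u)\,p(s-D_u)\,du\le\int_0^\delta p(r)\,dr.$$
On $\mathcal S$ we have $V_{s-}\to0$ as $s\uparrow t$. Letting $s\uparrow t$ and then $\delta\downarrow0$ shows that $\mathbb P^z(\mathcal S,V_{s-}>0)\to0$. Averaging over $s\in(t-\varepsilon,t)$ gives (5.2). This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

The idea is to let the jumps of $A$ shrink to a drift at the points of $\pi\mathbb Z$, and to take $D=\phi(A)$ with $\phi'=0$ at those points.

Put
$$\ell(x)=\tfrac12\sin^2x,\qquad\phi(x)=x-\tfrac12\sin2x.$$
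Then $\phi$ is strictly increasing, $\phi'(x)=2\sin^2x$, and $\phi(k\pi)=k\pi$. For $v>0$ define
$$F_1(x,v)=\ell(x)e^{-\ell(x)v},\qquad F_2(x,v)=\phi(x+F_1(x,v))-\phi(x),$$
and let $\beta(x)=\int_0^\infty F_2(x,v)\,dv$.

Let $\widetilde{\mathcal N}$ be a compensated Poisson measure with intensity $du\,dv$ on $(0,\infty)^2$. The substitution $v\mapsto1/(1+v)$ turns $dv$ into a Lévy measure on $(0,1)$, so this is a driving noise of the type in [Ap, §6.2]. Consider
$$dA_u=du+\int F_1(A_{u-},v)\,\widetilde{\mathcal N}(du,dv),\qquad dD_u=\beta(A_u)\,du+\int F_2(A_{u-},v)\,\widetilde{\mathcal N}(du,dv).\tag{6.1}$$

**The coefficients are bounded and Lipschitz.** The map $\sigma\mapsto\sigma^2e^{-\sigma^2v}$ from $\mathbb R$ to $L^2(dv)$ has norm $|\sigma|/\sqrt2$. For $\sigma\ne0$, its derivative has squared norm
$$4\int_0^\infty(1-v)^2e^{-2v}\,dv=1.$$
Taking $\sigma=\sin x/\sqrt2$ shows that $x\mapsto F_1(x,\cdot)$ is bounded and Lipschitz in $L^2(dv)$. The same is true of $F_2$, because $0\le F_2\le2F_1$ and
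$$|F_2(x,v)-F_2(x',v)|\le2|F_1(x,v)-F_1(x',v)|+2|x-x'|\,F_1(x',v).$$
When $\ell(x)>0$, the substitution $r=e^{-\ell(x)v}$ gives
$$\beta(x)=\int_0^1\!\!\int_0^1\phi'\big(x+rr'\ell(x)\big)\,dr\,dr'.$$
This identity also holds when $\ell(x)=0$, since both sides then vanish. So $\beta$ is bounded and Lipschitz.

Thus (6.1) satisfies the Lipschitz and growth conditions of [Ap, §6.2] required in [MS]. As the coefficients are bounded, its solution is a Feller process. It is Markov additive, since the coefficients do not depend on $D$.

All jumps lie in $[0,1]^2$, and $\beta$ exactly cancels the compensation of the jumps of $D$. The generator therefore has the form [MS, (2.5)] with $b\equiv1$, $a\equiv0$ and $\gamma\equiv0$. Its kernel integrates $y^2+w$.

**Monotonicity and transience.** Since $\int F_1(x,v)\,dv=\mathbf 1\{x\notin\pi\mathbb Z\}$,
$$A_u=A_0+\int_0^u\mathbf 1\{A_{u'}\in\pi\mathbb Z\}\,du'+\sum_{u'\le u}\Delta A_{u'}.$$
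So $A$ is nondecreasing. It cannot stay at a point of $\pi\mathbb Z$, because of the drift there. It cannot stay at any other point $x$, because $F_1(x,\cdot)>0$ and the Poisson measure has points in every time interval.

Thus $A$ is strictly increasing. It follows that the integral in the last display vanishes, and $A$ is a pure-jump process. Consequently
$$D_u-D_0=\phi(A_u)-\phi(A_0),$$
and $D$ is strictly increasing.

The process $A_u-u$ is a martingale with jumps at most $1/2$. By optional stopping, the expected time for $A$ to pass $A_0+L$ is at most $L+1/2$. Hence $D$ is unbounded, and $U(\mathbb R\times I)<\infty$ for every bounded interval $I$.

**Creeping.** Start at $(0,0)$, so that $D=\phi(A)$. A jump of $A$ from $x$ has size at most
$$\ell(x)\le\tfrac12\operatorname{dist}(x,\pi\mathbb Z).$$
So no interval $(A_{u-},A_u]$ meets $\pi\mathbb Z$, and neither does any interval $(D_{u-},D_u]$. Therefore $V_{t-}=0$ a.s. at $t=k\pi$, for every $k\ge1$.

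At these times $c_t$ has mass $1$, and the second term of (2.5) vanishes. For $\gamma\equiv0$, the formula of [MS, Theorem 2.3] consists of that second term alone. Including $s=t$ in its range of integration changes nothing, because $U(\mathbb R\times\{t\})=0$. That formula therefore has total mass $0$. ∎

The step of [MS] that fails is in the proof of their Proposition 2.2, where the creeping term is asserted to be continuous in $t$. In this example its mass is $0$ for almost every $t$, by (5.1), and is $1$ at each $t=k\pi$. The example does not contradict their Markov embedding theorems.

## References

[An] P. Andrew, A proof from "first principles" of Kesten's result for the probabilities with which a subordinator hits points, *Electron. Commun. Probab.* 11 (2006).

[Ap] D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge University Press, 2009.

[BT] I. Biočić and B. Toaldo, Modelling anomalous diffusion: the role of CTRWs and non-local dynamics, arXiv:2607.27150.

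[CG] K. L. Chung and J. Glover, Left continuous moderate Markov processes, *Z. Wahrsch. Verw. Gebiete* 49 (1979).

[CP] L. Chaumont and T. Pellas, Creeping of Lévy processes through curves, arXiv:2205.06865.

[Ç] E. Çinlar, Entrance-exit distributions for Markov additive processes, *Math. Programming Stud.* 5 (1976).

[DM] C. Dellacherie and P.-A. Meyer, *Probabilities and Potential*, North-Holland, 1978.

[DT] L. Döring and L. Trottner, Stability of overshoots of Markov additive processes, arXiv:2102.03238.

[GM] P. S. Griffin and R. A. Maller, The time at which a Lévy process creeps, arXiv:1106.5921.

[J] J. Jacod, Systèmes régénératifs et processus semi-markoviens, *Z. Wahrsch. Verw. Gebiete* 31 (1974).

[JS] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[Ke] H. Kesten, *Hitting probabilities of single points for processes with stationary independent increments*, Mem. Amer. Math. Soc. 93 (1969).

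[Ko] K. Kobayashi, Stochastic calculus for a time-changed semimartingale and the associated stochastic differential equations, *J. Theoret. Probab.* 24 (2011).

[M1] B. Maisonneuve, *Systèmes régénératifs*, Astérisque 15 (1974).

[M2] B. Maisonneuve, Exit systems, *Ann. Probab.* 3 (1975), 399–411.

[M3] B. Maisonneuve, Changement de temps d'un processus markovien additif, *Séminaire de Probabilités XI*, Springer, 1977.

[M4] B. Maisonneuve, Excursions chevauchant un temps aléatoire quelconque, *Astérisque* 236 (1996), 215–226.

[MS] M. M. Meerschaert and P. Straka, Semi-Markov approach to continuous time random walk limit processes, *Ann. Probab.* 42 (2014), 1699–1723; arXiv:1206.1960.
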